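\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,booktabs,xcolor,framed,algorithm}
\usepackage[noend]{algpseudocode}
\definecolor{shadecolor}{RGB}{235,235,235}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SR}{\mathrm{SR}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Hybrid Quantum Annealing Portfolio Pipeline with the Best Possible Approximation Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid portfolio pipelines select assets with a quadratic unconstrained binary optimization (QUBO) model and then compute weights classically. Their quality has so far been judged by experiments. We give a pipeline with a proven guarantee. It consists of (i) a convex program that sizes each position before selection, (ii) a selection QUBO with one qubit per asset, (iii) convex weight allocation, and (iv) rebalancing under sector quotas and transaction costs. Let $\lambda$ be a lower bound on the eigenvalues of the correlation matrix. For long-only portfolios of nonnegatively correlated assets, the pipeline attains at least $1/\sqrt{2-\lambda}>70.7\%$ of the best Sharpe ratio allowed by the quotas. For arbitrary correlations, with or without short sales, it attains a fraction $\sqrt{\lambda}$. Improving either constant is NP-hard, so no polynomial-time quantum method does better unless $\mathrm{NP}\subseteq\mathrm{BQP}$. A deterministic classical rounding meets these bounds, and an ideal constraint-preserving anneal of any duration meets them in mean square. By contrast, the usual equal-weight QUBO for $k$ assets can attain as little as $\sqrt{2/k}$ of the optimum even when it is solved exactly.
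\end{abstract}

\section{Introduction}
An investor who may hold only a few assets has to decide both which assets to buy and how much of each. The second decision is a convex problem in Modern Portfolio Theory~\cite{markowitz}. The first is combinatorial, which makes it a natural target for quantum annealing~\cite{kn}.

Morapakula \emph{et al.}~\cite{source} joined these steps into an end-to-end pipeline of QUBO selection, classical allocation and quarterly rebalancing. On Indian equity data they report growth of 37.5\%, against 21.9\% for a real portfolio, and they present this as evidence of feasibility. Their study leaves open how close such a pipeline comes to the best portfolio that obeys the same constraints.

This paper determines how close an efficient pipeline can be guaranteed to come. The main change is to compute a position size for every asset \emph{before} selection, with a convex program that anticipates the risk added by selecting only a few of them. The results are the following.

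\begin{shaded}
\begin{itemize}
\item The pipeline attains $1/\sqrt{2-\lambda}$ of the optimal long-only Sharpe ratio when correlations are nonnegative, and $\sqrt\lambda$ of the optimum in general (Theorem~\ref{thm:main}). Table~\ref{tab} compares this with earlier guarantees.
\item A corresponding utility guarantee holds with transaction costs, position limits and a cap on new names (Theorem~\ref{thm:main}).
\item The selection QUBO of~\cite{source} has no constant guarantee, whatever the solver and the risk aversion (Proposition~\ref{prop:equal}).
\item Both of our constants are NP-hard to improve (Theorem~\ref{thm:hard}).
\end{itemize}
\end{shaded}

These are theorems about given estimates of returns and covariances. We report no experiments and make no claim about realized returns. We also claim no quantum advantage, since the guarantee can be met classically.

Sec.~\ref{sec:back} reviews earlier work and Sec.~\ref{sec:meth} builds the pipeline. Sec.~\ref{sec:res} proves the guarantee and its optimality, and Sec.~\ref{sec:conc} concludes.

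\section{Background and Related Work}\label{sec:back}
Portfolio selection was an early application of annealing hardware~\cite{venturelli}. Work since~\cite{source} has added transaction costs with binary-encoded weights~\cite{sanchez}, removed cardinality penalties~\cite{lozano1}, and run a full pipeline on trapped ions~\cite{yalovetzky}. An audit of D-Wave's hybrid solver found that a classical heuristic reaches the same objective values at matched compute~\cite{lozano2}. We know of no worst-case Sharpe ratio guarantee for these pipelines.

Classically, perspective formulations~\cite{frangioni} support exact methods that scale well in practice but have no polynomial time bound~\cite{bertsimas}. For the sparse long-only Sharpe ratio, Lin, Lai and Li~\cite{lin} give a proximal method whose limit is globally optimal when it satisfies additional conditions.

The closest approximation ratios come from regression. With short sales, the best squared Sharpe ratio on a support $S$ is $\mu_S^T\Sigma_S^{-1}\mu_S$, which has the form of the $R^2$ objective of subset selection. Das and Kempe~\cite{das} showed that greedy selection attains a fraction $1-e^{-\lambda}$ of its maximum. For matroid constraints, which include sector quotas, Thiery and Ward~\cite{thiery} obtained $\lambda^2/(1+\lambda^2)$, and a local search ratio that is at most $\lambda^2$ and tends to $1-1/e$ as $\lambda\to1$. These bounds also hold with $\lambda$ replaced by a sparse eigenvalue. For the loss of sparse ridge regression, Xie and Deng~\cite{xie} gave a bicriteria rounding, and Yi and Li~\cite{yi} recently gave relax-and-sparsify approximation algorithms. We have not compared the bounds of~\cite{yi} with ours, and they may overlap with our algorithmic result for short sales.

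Known lower bounds include NP-completeness of exact selection in one-factor markets~\cite{gondauri} and bicriteria hardness of sparse regression~\cite{foster}. The latter was recently tied to the condition number under a small-set expansion hypothesis~\cite{lmw}. To our knowledge, no matching upper and lower approximation bounds were known for the sparse Sharpe ratio.

Several of our tools are borrowed. Sampling and rescaling a vector to sparsify it goes back to Maurey~\cite{pisier}. Rounding of convex quadratic programs with fixed item sizes appears in~\cite{skutella,ordozgoiti}. Our rounding is a determinantal sampling design~\cite{loonis}, closely related to pivotal sampling~\cite{deville}. The annealing stage draws on constraint-preserving drivers~\cite{hen}, warm starts~\cite{egger,bucher}, fermionic initial states~\cite{yoshioka}, lattice density functional theory~\cite{chayes} and the energy inequality of Callison \emph{et al.}~\cite{callison}. The hardness proof adapts Feige's multi-prover construction~\cite{feige}, which also underlies tight bounds for congestion games~\cite{paccagnan}. Here it must be made to withstand freely chosen real weights.

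\section{Methodology}\label{sec:meth}
Quantum annealing prepares the ground state of a driver $H_0$ and evolves it for a time $\tau$ under
\begin{equation}\label{eq:anneal}
H(s)=(1-s)H_0+sH_1,\qquad s=t/\tau\in[0,1],
\end{equation}
where the diagonal operator $H_1$ encodes the objective. This section states the portfolio problem and constructs both operators.

\subsection{Portfolio formulation}
There are $n$ assets with expected excess returns $\mu$ and a positive definite covariance matrix $\Sigma$. Write $\sigma_i^2=\Sigma_{ii}$ and $D=\diag(\sigma_i^2)$. The assets are partitioned into sectors $V_1,\dots,V_m$ with integer quotas $0\le k_j\le|V_j|$. The possible selections are
\[
\mathcal X=\Big\{x\in\{0,1\}^n:\sum_{i\in V_j}x_i=k_j\text{ for all }j\Big\}.
\]
A single sector gives the usual cardinality constraint.

Each asset has a nonempty closed interval $I_i$ of allowed positions, with endpoints $\underline w_i\le\overline w_i$ that may be infinite. A portfolio $w$ is \emph{feasible} if, for some $x\in\mathcal X$, we have $w_i\in I_i$ when $x_i=1$ and $w_i=0$ when $x_i=0$. If every $I_i$ contains $0$, the quotas are simply upper bounds. The utility is
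\begin{equation}
U_q(w)=\mu^Tw-q\,w^T\Sigma w-\sum_i c_i|w_i-h_i|,
\end{equation}
where $q>0$ is the risk aversion, $h$ is the current holding and $c_i\ge0$ are transaction cost rates. The balance of the capital is lent or borrowed at the risk-free rate.

The guarantee involves two numbers $0\le\lambda\le\gamma\le1$ with
\begin{align}
\Sigma&\succeq\lambda D,\label{eq:lam}\\
w^T\Sigma w&\ge\gamma\,w^TDw\quad\text{for all feasible }w,\label{eq:gam}
\end{align}
through the ratio
\begin{equation}
\alpha=\frac{\gamma}{\gamma+1-\lambda}.
\end{equation}
Two cases are of most interest.
\begin{itemize}
\item \textbf{Any market:} $\gamma=\lambda$ is valid, and $\alpha=\lambda$.
\item \textbf{Long-only, nonnegative correlations:} all cross terms of $w^T\Sigma w$ are nonnegative, so $\gamma=1$ is valid and $\alpha=1/(2-\lambda)\ge1/2$.
\end{itemize}
The pipeline uses only $\lambda$, for which $0$ is always valid.

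\subsection{Sharpe ratio maximization}
Let $\SR(w)=\mu^Tw/\sqrt{w^T\Sigma w}$ and $\SR(0)=0$. By the \emph{Sharpe setting} we mean that $c=0$ and that either all $I_i=[0,\infty)$ or all $I_i=\mathbb R$. Let $\SR^*$ be the largest feasible Sharpe ratio, which we assume is positive. The feasible set is then a cone, and for $\mu^Tw\ge0$,
\begin{equation}\label{eq:scale}
\max_{t\ge0}U_q(tw)=\frac{\SR(w)^2}{4q}.
\end{equation}
Maximizing $U_q$ therefore maximizes the Sharpe ratio, for any $q$. A nonzero long-only output can be rescaled to spend the budget exactly without changing its Sharpe ratio.

\subsection{Position sizing and the selection QUBO}
Let $p_i$ stand for the probability of selecting asset $i$, and $y_i$ for its expected position. The first stage maximizes
\begin{align}
\Phi(y,p)={}&\mu^Ty-q\,y^T(\Sigma-\lambda D)y-q\sum_i\frac{\sigma_i^2y_i^2}{p_i}\notag\\
&-\sum_ic_i\big(|y_i-p_ih_i|+(1-p_i)|h_i|\big)\label{eq:sizing}
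\end{align}
subject to
\[
p\in[0,1]^n,\quad\sum_{i\in V_j}p_i=k_j,\quad \underline w_ip_i\le y_i\le\overline w_ip_i .
\]
Infinite bounds are omitted. We set $0/0=0$, and $y_i^2/0=\infty$ for $y_i\ne0$. By~\eqref{eq:lam}, this is a convex second-order cone program. The perspective relaxation~\cite{frangioni} would put $\lambda\sigma_i^2$ in front of $y_i^2/p_i$ and give an upper bound on the utility. We charge the full $\sigma_i^2$, which gives a value that a feasible portfolio can attain.

We treat convex programs as solved exactly. The proofs use only feasibility and objective values. Solving to additive accuracy $\varepsilon$, in time polynomial in the input size and $\log(1/\varepsilon)$, therefore loses only $O(\varepsilon)$ in utility.

Given an optimal pair $(y,p)$, define the position sizes $a_i=y_i/p_i\in I_i$. If $p_i=0$, take any $a_i\in I_i$. With $\circ$ denoting the entrywise product, $a\circ x$ is feasible for every $x\in\mathcal X$. The selection objective is $Q(x)=-U_q(a\circ x)$, that is,
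\begin{align}
Q(x)={}&q\sum_{i,j}a_ia_j\Sigma_{ij}x_ix_j-\sum_i\mu_ia_ix_i\notag\\
&+\sum_ic_i\big(x_i|a_i-h_i|+(1-x_i)|h_i|\big).\label{eq:qubo}
\end{align}
Replacing $x_i$ by $\hat n_i=(1-Z_i)/2$ gives the Ising Hamiltonian $H_1$. The objective of~\cite{source} is the case $a=\mathbf 1$, $c=0$, so \eqref{eq:qubo} needs no additional qubits or couplers.

Call a random selection $x\in\mathcal X$ \emph{faithful} if
\begin{equation}
\E x=p\quad\text{and}\quad\Cov(x)\preceq\diag(p).
\end{equation}

\begin{lemma}\label{lem:energy}
Every faithful selection has $\E Q(x)\le-\Phi(y,p)$.
\end{lemma}
\begin{IEEEproof}
Let $z=a\circ x$, so that $\E z=y$. Put $R=\Sigma-\lambda D$ and $R_a=\diag(a)R\diag(a)$. Since $R_a\succeq0$,
\begin{align*}
\E\,z^TRz&=y^TRy+\operatorname{tr}\big(R_a\Cov(x)\big)\\
&\le y^TRy+(1-\lambda)\sum_i\sigma_i^2a_i^2p_i .
\end{align*}
Also $\E\,z^TDz=\sum_i\sigma_i^2a_i^2p_i$ and $a_i^2p_i=y_i^2/p_i$. Hence
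\[
\E\,z^T\Sigma z\le y^TRy+\sum_i\sigma_i^2y_i^2/p_i .
\]
The expected return is $\mu^Ty$. The expected cost is the last sum in~\eqref{eq:sizing}, because $p_i|a_i-h_i|=|y_i-p_ih_i|$.
\end{IEEEproof}

\subsection{Hybrid quantum-classical selection}
We now reach the energy $-\Phi(y,p)$ in two ways, neither of which needs the ground state of $H_1$. In both, assets with $p_i\in\{0,1\}$ are fixed at $x_i=p_i$. The remaining assets of a sector form a \emph{block}. Within a block we number them $1,\dots,d$, so that $0<p_i<1$ and $\kappa=\sum_{i\le d}p_i$ is an integer. Independent blocks give a block-diagonal covariance, so faithfulness can be checked one block at a time.

\subsubsection{Classical rounding}
The first method uses a sequence of adjacent swaps.

\begin{lemma}\label{lem:round}
A selection $x\in\mathcal X$ with $Q(x)\le-\Phi(y,p)$ can be found deterministically in polynomial time.
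\end{lemma}
\begin{IEEEproof}
In a block, set $b_1=\xi_1=1$. For $i=1,\dots,d-1$, let $b_{i+1}=1$ if $\xi_i<p_i$ and $b_{i+1}=0$ otherwise, and put
\[
t_i=\frac{\xi_i-p_i}{\xi_i-b_{i+1}},\qquad\xi_{i+1}=\xi_i+b_{i+1}-p_i .
\]
By induction all $t_i$ and $\xi_i$ lie in $[0,1]$. Start from $x=b$. For $i=1,\dots,d-1$ in order, swap $x_i$ and $x_{i+1}$ with probability $t_i$, independently.

\emph{Means.} Just before step $i$, the bit $x_i$ has mean $\xi_i$ and $x_{i+1}=b_{i+1}$ is constant. After it, their means are $(1-t_i)\xi_i+t_ib_{i+1}=p_i$ and $\xi_{i+1}$. At the end, $\xi_d-p_d=\sum_ib_i-\kappa$ is an integer of absolute value less than one, hence zero. So $\E x=p$, and $x$ always has $\kappa$ ones.

\emph{Covariances.} Start with $K=\diag(b)$. At step $i$, conjugate $K$ by a rotation in the plane $(i,i+1)$ whose squared sine is $t_i$. Then $K\succeq0$ throughout. We claim that at all times
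\begin{equation}\label{eq:kernel}
\E x_j=K_{jj},\qquad\Cov(x_j,x_l)=-K_{jl}^2\quad(j\ne l).
\end{equation}
This holds initially. Before step $i$, row $i+1$ of $K$ vanishes off the diagonal. Write $t,\xi,b$ for $t_i,\xi_i,b_{i+1}$. The rotation produces the diagonal entries $(1-t)\xi+tb$ and $t\xi+(1-t)b$, which are the new means. For $j\notin\{i,i+1\}$, it splits $K_{ji}^2$ between positions $i$ and $i+1$ in proportions $1-t$ and $t$. The swap splits $\Cov(x_j,x_i)$ in the same way. The swap leaves $x_ix_{i+1}$ unchanged, so the new covariance of this pair is
\[
\xi b-\big((1-t)\xi+tb\big)\big(t\xi+(1-t)b\big)=-t(1-t)(\xi-b)^2 .
\]
This is the new value of $-K_{i,i+1}^2$, which proves~\eqref{eq:kernel}. At the end, $\diag(p)-\Cov(x)=K\circ K\succeq0$ by the Schur product theorem. Thus $x$ is faithful and Lemma~\ref{lem:energy} applies.

\emph{Derandomization.} For arbitrary swap probabilities, step $i$ maps $W=\E xx^T$ to $(1-t_i)W+t_i\Pi_iW\Pi_i$, where $\Pi_i$ is the transposition matrix. So $\E Q(x)$ is computable in polynomial time in rational arithmetic, and it is affine in each $t_i$. Replace each $t_i$ in turn by whichever of $0$ and $1$ gives the smaller value. The expectation never increases, and the final string is deterministic.
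\end{IEEEproof}

\subsubsection{Quantum annealing}
For the second method, place each block on an open chain with driver
\begin{equation}\label{eq:driver}
-\frac12\sum_{i=1}^{d-1}(X_iX_{i+1}+Y_iY_{i+1})+\sum_{i=1}^dv_i\hat n_i ,
\end{equation}
and let $H_0$ be the sum over blocks. Let $\mathcal H$ be the span of the strings in $\mathcal X$ that agree with the fixed bits. Both $H_0$ and $H_1$ preserve $\mathcal H$, so no penalty terms are needed.

\begin{lemma}\label{lem:anneal}
There are fields $v$, given by a concave maximization, with the following property. Start in the ground state of $H_0$ in $\mathcal H$ and evolve unitarily under~\eqref{eq:anneal} for any time $\tau>0$. Then the measured string lies in $\mathcal X$ and satisfies $\E Q(x)\le-\Phi(y,p)$.
\end{lemma}
\begin{IEEEproof}
By the Jordan--Wigner transformation~\cite{lsm}, \eqref{eq:driver} describes free fermions. The one-particle matrix is tridiagonal with diagonal $v$ and off-diagonal entries $-1$, so its eigenvalues are simple. The ground state with $\kappa$ particles is therefore a unique Slater determinant. By Wick's theorem its measurement statistics obey~\eqref{eq:kernel}, where $K$ projects onto the $\kappa$ lowest eigenvectors. They are faithful as soon as the means equal $p$.

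Let $E_0(v)$ be the energy of this state. It is concave in $v$, and nondegeneracy makes it differentiable with $\partial E_0/\partial v_i=\langle\hat n_i\rangle$. The function $\phi(v)=E_0(v)-p^Tv$ is unchanged when a multiple of $\mathbf 1$ is added to $v$. Basis states have zero hopping energy, so $\phi(v)\le\min_x v^T(x-p)$, where $x$ ranges over strings of weight $\kappa$. The point $p$ lies in the relative interior of the convex hull of these strings. Hence there is $\zeta>0$ with $\phi(v)\le-\zeta\|v\|$ for all $v\perp\mathbf 1$. So $\phi$ has a maximizer, and there $\langle\hat n_i\rangle=p_i$. With these fields, Lemma~\ref{lem:energy} gives $\langle H_1\rangle_{s=0}\le-\Phi(y,p)$.

It remains to show that annealing does not raise this value, which is the inequality of~\cite{callison}. Shift $H_0$ so that its lowest energy in $\mathcal H$ is zero, and let $e(s)=\langle H(s)\rangle$ along the evolution. Then $e(0)=0$ and $e'=\langle H_1-H_0\rangle$, so $se'-e=-\langle H_0\rangle\le0$. Thus $e(s)/s$ is nonincreasing, and
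\[
\langle H_1\rangle_{s=1}=e(1)\le e'(0)=\langle H_1\rangle_{s=0}.
\]
\end{IEEEproof}

On transverse-field or noisy hardware, \eqref{eq:qubo} can be submitted with the quotas as penalties or constraints, as in~\cite{source}. Keeping the better of the device's best feasible sample and the string from Lemma~\ref{lem:round} preserves the bound.

\subsection{Rebalancing}\label{sec:reb}
At each rebalancing date, $h$ is set to the current holding. We may also require that at most $\Delta$ selected assets lie outside the previous selection. Feasibility then includes this cap.

To impose it, list the nonnegative integer vectors $(\Delta_1,\dots,\Delta_m)$ with sum at most $\Delta$. For each one, split sector $j$ into its previously selected assets, with quota $k_j-\Delta_j$, and the rest, with quota $\Delta_j$. Discard splits whose quotas cannot be met. A selection obeys the cap exactly when it obeys one of the remaining splits, and each split is an instance of our model. There are at most $\binom{\Delta+m}{m}$ splits, which is polynomial when $\Delta$ or $m$ is fixed. The six sectors and four replacements of~\cite{source} give at most 210.

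\section{Results and Discussion}\label{sec:res}
Algorithm~\ref{alg} collects the stages. We first prove its guarantee, then compare it with earlier methods, and finally show that the guarantee cannot be improved.

\begin{algorithm}[t]
\caption{Sizing, Selection, Allocation and Rebalancing}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $\mu,\Sigma,\lambda,q$; quotas; intervals $I_i$; holding $h$; costs $c$; optional cap $\Delta$
\For{each split of Sec.~\ref{sec:reb} (one pass if no cap)}
\State Maximize~\eqref{eq:sizing} and form the QUBO~\eqref{eq:qubo}
\State Compute a selection $x$ by Lemma~\ref{lem:round}
\State Optionally sample an annealer, and replace $x$ by any feasible sample with lower $Q$
\State Maximize $U_q$ over portfolios with selection $x$
\EndFor
\State \textbf{Output:} the portfolio $\hat w$ of largest utility
\end{algorithmic}
\end{algorithm}

\subsection{Performance guarantee}
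\begin{theorem}\label{thm:main}
For every feasible portfolio $w$, the output of Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:master}
U_q(\hat w)\ge U_q(w)-q(1-\lambda)\,w^TDw .
\end{equation}
If $\gamma>0$, then $U_q(\hat w)\ge U_{q/\alpha}(w)$ for every feasible $w$. In the Sharpe setting,
\begin{equation}\label{eq:sharpe}
\SR(\hat w)\ge\sqrt{\alpha}\;\SR^* .
\end{equation}
If each selection is instead a single read of the anneal in Lemma~\ref{lem:anneal}, the utility bounds hold in expectation, and in the Sharpe setting $\E\,\SR(\hat w)^2\ge\alpha(\SR^*)^2$.
\end{theorem}
\begin{IEEEproof}
Let $x^w$ be a selection for $w$, and consider the pass whose quotas it obeys. The pair $(w,x^w)$ is feasible for~\eqref{eq:sizing}, and its value is the right side of~\eqref{eq:master}. By Lemma~\ref{lem:round},
\[
U_q(\hat w)\ge U_q(a\circ x)=-Q(x)\ge\Phi(y,p)\ge\Phi(w,x^w).
\]
This proves~\eqref{eq:master}. The second claim follows from~\eqref{eq:gam}, since $1+(1-\lambda)/\gamma=1/\alpha$.

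In the Sharpe setting, $\hat w$ is optimally scaled, so $\mu^T\hat w\ge0$ and $U_q(\hat w)=\SR(\hat w)^2/(4q)$. By~\eqref{eq:scale}, the maximum of $U_{q/\alpha}$ is $\alpha(\SR^*)^2/(4q)$. This gives~\eqref{eq:sharpe}, which is trivial if $\gamma=0$. For the last claim, take expectations and use Lemma~\ref{lem:anneal} in place of Lemma~\ref{lem:round}.
\end{IEEEproof}

For long-only portfolios with nonnegative correlations, the theorem has three further consequences.
\begin{itemize}
\item \textbf{Rebalancing:} at each date, the utility net of costs is at least the optimal utility of an investor with the same holding and twice the risk aversion.
\item \textbf{Minimum variance:} taking $\mu=\mathbf 1$ and rescaling gives a fully invested portfolio whose variance is at most $2-\lambda$ times the minimum.
\item \textbf{Diversified optima:} suppose all correlations are at least $\rho\ge0$. For a Sharpe-optimal $w$, put $N=(\sum_i\sigma_iw_i)^2/w^TDw$ and $G=1+\rho(N-1)$. Then $w^T\Sigma w\ge G\,w^TDw$, and~\eqref{eq:master} applied to multiples of $w$ gives $\SR(\hat w)\ge\sqrt{G/(G+1)}\,\SR^*$. For $\rho=0.2$ and $N=10$, this exceeds $0.85\,\SR^*$.
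\end{itemize}

Few annealer reads are needed. Since $\SR(\hat w)\le\SR^*$, a single run reaches $\SR(\hat w)^2\ge(\alpha-\varepsilon)(\SR^*)^2$ with probability at least $\varepsilon$, for any $0<\varepsilon\le\alpha$ and any $n$.

\subsection{Comparison with earlier methods}
\begin{table}[t]
\centering
\caption{Guaranteed fraction of the optimal squared Sharpe ratio}\label{tab}
\begin{tabular}{@{}p{3.1cm}p{2.9cm}l@{}}
\toprule
Setting & Earlier method & This paper\\
\midrule
Long-only, nonnegative correlations & at most $2/k$ for the QUBO of~\cite{source} (Prop.~\ref{prop:equal}) & $1/(2-\lambda)$\\
Short sales, one quota & $1-e^{-\lambda}$~\cite{das} & $\lambda$\\
Short sales, sector quotas & at most $\lambda^2$~\cite{thiery} & $\lambda$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} lists the guarantees as functions of $\lambda$. Ours exceeds those of~\cite{das,thiery} for every $\lambda\in(0,1]$, and it is exact for uncorrelated assets. When the sparse eigenvalues are much larger than $\lambda$, their bounds can be stronger, and one can run both methods and keep the better portfolio. Our long-only bound of $1/2$ needs no eigenvalue assumption at all.

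The next result shows that the sizing stage cannot be replaced by a better solver or by tuning $q$.

\begin{proposition}\label{prop:equal}
For every $k$ there is a market of uncorrelated assets with the following property. For every $q>0$ and every minimizer of $q\,x^T\Sigma x-\mu^Tx$ over binary $x$ with $\mathbf 1^Tx=k$, all portfolios on the selected assets have Sharpe ratio at most $\sqrt{2/k}\,\SR^*$.
\end{proposition}
\begin{IEEEproof}
Let $T=16k^2$. For $j=1,\dots,k$, include one \emph{good} asset with $\sigma=T^{2j}$ and $\mu=\sigma$. For $j=0,\dots,k$, include $k$ \emph{decoys} with $\sigma=T^{2j+1}$ and $\mu=\sigma/\sqrt T$. The best squared Sharpe ratio on a set $S$ is $\sum_{i\in S}\mu_i^2/\sigma_i^2$, so $(\SR^*)^2=k$.

Put $z=1/q$. A minimizer takes the $k$ largest scores $z\mu_i-\sigma_i^2$. A good asset with $\sigma\ge2z$ scores at most $-\sigma^2/2<-T^2$, so it loses to all $k$ decoys with $j=0$. A good asset with $\sigma\le z/(2T^{3/2})$ scores less than $z\sigma$. It loses to the $k$ decoys of volatility $T\sigma$, which score at least $\sqrt T\,z\sigma/2$.

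Every selected good asset therefore has $z/(2T^{3/2})<\sigma<2z$. Since $4T^{3/2}\le T^2$, there is at most one. The squared Sharpe ratio is then at most $1+k/T\le2$.
\end{IEEEproof}

In this market $\lambda=1$ is valid, so Algorithm~\ref{alg} finds the optimum.

\subsection{Optimality of the guarantee}
\begin{theorem}\label{thm:hard}
Fix rationals $0\le\lambda\le\gamma\le1$ and $0<\varepsilon<1-\lambda$. Consider markets with one quota $k$, returns $\mu=\mathbf 1$, and a positive definite $\Sigma$ with unit diagonal such that $\Sigma\succeq\lambda I$ and $w^T\Sigma w\ge\gamma\|w\|^2$ for all $w\ge0$. It is NP-hard to distinguish between the following cases.
\begin{itemize}
\item \textbf{Yes:} some equal-weight long-only portfolio of $k$ assets has $\SR^2\ge k/(\gamma+\varepsilon)$.
\item \textbf{No:} every portfolio of at most $k$ assets, even with short sales, has $\SR^2\le k/(\gamma+1-\lambda-\varepsilon)$.
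\end{itemize}
For $\gamma=1$, this holds with all correlations nonnegative.
\end{theorem}

We reduce from Label Cover. An instance is a bipartite graph on $\mathcal U\cup\mathcal W$, regular on each side, with label sets $L,L'$ and a map $\pi_{u\omega}:L\to L'$ on each edge. A labeling satisfies the edge $u\omega$ if $\pi_{u\omega}$ sends the label of $u$ to the label of $\omega$. For every $\delta>0$ there are constant-size label sets for which it is NP-hard to distinguish two cases: some labeling satisfies every edge, or no labeling satisfies more than a fraction $\delta$ of them~\cite{almss,raz,feige}.

\begin{IEEEproof}
Fix an integer $r\ge7/\varepsilon$ and set
\[
\eta=\frac1r,\quad\Lambda=4r^4,\quad\delta=\frac{\eta^5}{2\Lambda^2},\quad\theta=\frac{\gamma-\lambda}{1-\lambda}.
\]

\emph{(1) The market.} A \emph{group} is a pair $g=(j,u)$ with $1\le j\le r$ and $u\in\mathcal U$. Let $k=r|\mathcal U|$ be the number of groups. There is one asset $(g,\ell)$ for each group $g$ and label $\ell\in L$.

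A random \emph{test} picks $\omega\in\mathcal W$ uniformly and then $r$ independent uniform neighbors $u_1,\dots,u_r$ of $\omega$. It contains the groups $g_j=(j,u_j)$. By regularity each $u_j\omega$ is a uniform edge, and each group lies in the test with probability $1/|\mathcal U|$.

For a portfolio $w$, let $Y_g=\sum_\ell w_{g,\ell}$. For a test, define $f_j\in\mathbb R^{L'}$ by
\[
f_j(b)=\sum_{\ell:\ \pi_{u_j\omega}(\ell)=b}w_{g_j,\ell}.
\]
We use three quadratic forms in $w$, identified with their symmetric matrices:
\begin{align*}
A(w)&=|\mathcal U|\;\E\Big[\sum_j\|f_j\|^2-\eta\Big\|\sum_jf_j\Big\|^2\Big],\\
B(w)&=\eta|\mathcal U|\;\E\Big[\Big(\sum_jY_{g_j}\Big)^2\Big],\qquad P(w)=\sum_gY_g^2 .
\end{align*}
The bracket in $A$ is nonnegative by Cauchy--Schwarz, so all three are positive semidefinite. Their diagonal entries are $1-\eta$, $\eta$ and $1$. Define
\begin{align*}
M&=(1-2\eta)\big(A+\theta B+(1-\theta)\eta I\big)+\eta P+\eta I,\\
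\Sigma&=\lambda I+(1-\lambda)M .
\end{align*}
Then $\Sigma$ is positive definite with unit diagonal, and $\Sigma\succeq\lambda I$. Since $r$ is constant, its rational entries can be computed in polynomial time by listing all tests.

With $F=\sum_jf_j$, we have
\[
\Big(\sum_jY_{g_j}\Big)^2-\|F\|^2=\sum_{b\ne b'}F(b)F(b').
\]
So $A+B$, like $P$, has nonnegative entries and unit diagonal. For $w\ge0$ it follows that $A(w)+\theta B(w)\ge\theta\|w\|^2$ and $P(w)\ge\|w\|^2$. Hence $M(w)\ge\theta\|w\|^2$ and $w^T\Sigma w\ge\gamma\|w\|^2$. If $\gamma=1$, then $\theta=1$ and $\Sigma$ is entrywise nonnegative.

\emph{(2) The Yes case.} Take a labeling that satisfies every edge. In each group $(j,u)$, hold one unit of the asset carrying the label of $u$. In every test the $f_j$ are all the same unit vector, so $A(w)=0$. Also $B(w)=P(w)=\|w\|^2=\mu^Tw=k$. Thus $M(w)\le(\theta+3\eta)k$ and $w^T\Sigma w\le(\gamma+3\eta)k$, which gives the Yes bound.

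\emph{(3) The No case: most tests are good.} Suppose no labeling satisfies more than a fraction $\delta$ of the edges. Let $w$ have at most $k$ nonzero entries, whose assets we call \emph{held}. If $\mathbf 1^Tw=0$ there is nothing to prove, so scale $w$ to have $\mathbf 1^Tw=k$. Let $m_g$ count the held assets in group $g$, so that $\sum_gm_g\le k$.

A \emph{collision} in a test is a pair of held assets $(g_j,\ell)$ and $(g_{j'},\ell')$ with $j\ne j'$ and $\pi_{u_j\omega}(\ell)=\pi_{u_{j'}\omega}(\ell')$. A test is \emph{good} if it has no collision. Let $\beta$ be the probability that it is not good.

Since $\E\sum_jm_{g_j}\le r$, some $m_{g_j}$ exceeds $\Lambda$ with probability at most $r/\Lambda$. Now fix $j\ne j'$, and let $\beta_{jj'}$ be the probability that these two groups collide while both have at most $\Lambda$ held assets. Build a random labeling as follows. Each $u$ takes a uniform held label of the group $(j,u)$. Each $\omega$ picks a uniform neighbor $u'$ and a uniform held label $\ell'$ of $(j',u')$, and takes $\pi_{u'\omega}(\ell')$. Groups with no held asset supply arbitrary labels. The expected fraction of satisfied edges is at least $\beta_{jj'}/\Lambda^2$, so $\beta_{jj'}\le\Lambda^2\delta$. A union bound gives
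\begin{equation}\label{eq:beta}
\beta\le\frac r\Lambda+\frac{r^2\Lambda^2\delta}{2}=\frac{\eta^3}{2}.
\end{equation}

\emph{(4) The No case: the variance is large.} We claim that
\begin{equation}\label{eq:M}
M(w)\ge(1+\theta-7\eta)k .
\end{equation}
If $P(w)\ge2k/\eta$, then $M(w)\ge2k$ and the claim holds. So assume $P(w)<2k/\eta$.

Let $\nu_g$ be the probability that a test is good, given that it contains $g$. Then $\sum_g(1-\nu_g)=\beta k$. By Cauchy--Schwarz and~\eqref{eq:beta},
\[
\sum_g\nu_gY_g\ge k-\sqrt{\beta k\,P(w)}\ge(1-\eta)k .
\]
In a good test the $f_j$ have disjoint supports, so the bracket in $A$ equals $(1-\eta)\sum_j\|f_j\|^2$. The vector $f_j$ has at most $m_{g_j}$ nonzero entries, and they sum to $Y_{g_j}$. Hence $\|f_j\|^2\ge Y_{g_j}^2/m_{g_j}$, with $0/0=0$. The other tests contribute nonnegatively. Using Cauchy--Schwarz with $\sum_g\nu_gm_g\le k$, we obtain
\begin{align*}
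A(w)&\ge(1-\eta)\sum_g\frac{\nu_gY_g^2}{m_g}\ge\frac{1-\eta}{k}\Big(\sum_g\nu_gY_g\Big)^2\\
&\ge(1-\eta)^3k\ge(1-3\eta)k .
\end{align*}
Since $\E\sum_jY_{g_j}=r$, Jensen's inequality gives $B(w)\ge k$. Therefore $M(w)\ge(1-2\eta)(1+\theta-3\eta)k$, which implies~\eqref{eq:M}.

Finally, $\|w\|^2\ge k$, because $w$ has at most $k$ nonzero entries and they sum to $k$. With~\eqref{eq:M}, this yields
\[
w^T\Sigma w\ge(\gamma+1-\lambda-7\eta)k .
\]
As $\mu^Tw=k$ and $7\eta\le\varepsilon$, the No bound follows.
\end{IEEEproof}

The ratio of the No bound to the Yes bound tends to $\alpha$ as $\varepsilon\to0$. A method that guaranteed a fixed fraction above $\sqrt\alpha$ of the optimal long-only Sharpe ratio would therefore separate the two cases. Taking $\gamma=\lambda$ gives the same conclusion for $\sqrt\lambda$ with short sales. No deterministic polynomial-time method achieves this unless $\mathrm P=\mathrm{NP}$. No bounded-error polynomial-time quantum method achieves it unless $\mathrm{NP}\subseteq\mathrm{BQP}$. This includes hybrid annealing pipelines with polynomially bounded size, running time and coupling strengths, however they encode the weights.

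\section{Conclusions}\label{sec:conc}
Sizing positions before selection gives the hybrid pipeline a worst-case guarantee without enlarging its QUBO. The guaranteed fraction of the optimal Sharpe ratio is $1/\sqrt{2-\lambda}$ for long-only portfolios with nonnegative correlations and $\sqrt\lambda$ in general. Under standard complexity assumptions, both are the best possible for classical and quantum methods alike. An annealer may still improve on the classical rounding in individual markets.

The results have limits. They take $\mu$ and $\Sigma$ as given, allow fractional shares, and treat one rebalancing date at a time. With costs or position limits, the guarantee concerns utility with a cash account, and a hard budget must be enforced through the position limits. Lemma~\ref{lem:anneal} assumes noiseless evolution with an XY driver, although the guarantee of Algorithm~\ref{alg} does not depend on it.

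\section*{Future Work}
The next practical step is to test the sized QUBO out of sample and on hardware. On the theoretical side, we leave open whether the same ratio is attainable with upper limits on the normalized weights of a fully invested portfolio, and whether it extends to a benchmark that plans over several periods.

\section*{Data and Code Availability}
No data or code were used in this work.

\begin{thebibliography}{99}
\bibitem{markowitz} H. Markowitz, ``Portfolio selection,'' \emph{J. Finance}, vol. 7, 1952.
\bibitem{kn} T. Kadowaki and H. Nishimori, ``Quantum annealing in the transverse Ising model,'' \emph{Phys. Rev. E}, vol. 58, 1998.
\bibitem{source} S. N. Morapakula, S. Deshpande, R. Yata, R. Ubale, U. Wad, and K. Ikeda, ``End-to-end portfolio optimization with hybrid quantum annealing,'' arXiv:2504.08843, 2025.
\bibitem{venturelli} D. Venturelli and A. Kondratyev, ``Reverse quantum annealing approach to portfolio optimization problems,'' \emph{Quantum Mach. Intell.}, vol. 1, 2019.
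\bibitem{sanchez} E. S\'anchez-Mart\'inez \emph{et al.}, ``Quantum annealing for dynamic portfolio optimization under realistic transaction costs,'' arXiv:2607.03218, 2026.
\bibitem{lozano1} L. Lozano, ``A penalty-free pipeline for direct quantum-annealer portfolio optimization,'' arXiv:2605.17628, 2026.
\bibitem{yalovetzky} R. Yalovetzky \emph{et al.}, ``Quantum-informed portfolio selection: An end-to-end pipeline validated on trapped-ion hardware with real market data,'' arXiv:2607.01037, 2026.
\bibitem{lozano2} L. Lozano, ``Where the quantum lives in D-Wave hybrid portfolio optimization: An operational decomposition audit,'' arXiv:2605.17623, 2026.
\bibitem{frangioni} A. Frangioni and C. Gentile, ``Perspective cuts for a class of convex 0--1 mixed integer programs,'' \emph{Math. Program.}, vol. 106, 2006.
\bibitem{bertsimas} D. Bertsimas and R. Cory-Wright, ``A scalable algorithm for sparse portfolio selection,'' \emph{INFORMS J. Comput.}, vol. 34, 2022.
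\bibitem{lin} Y. Lin, Z.-R. Lai, and C. Li, ``A globally optimal portfolio for $m$-sparse Sharpe ratio maximization,'' in \emph{NeurIPS}, 2024.
\bibitem{das} A. Das and D. Kempe, ``Submodular meets spectral: Greedy algorithms for subset selection, sparse approximation and dictionary selection,'' in \emph{ICML}, 2011.
\bibitem{thiery} T. Thiery and J. Ward, ``Two-sided weak submodularity for matroid constrained optimization and regression,'' in \emph{COLT}, 2022.
\bibitem{xie} W. Xie and X. Deng, ``Scalable algorithms for the sparse ridge regression,'' \emph{SIAM J. Optim.}, vol. 30, 2020.
\bibitem{yi} S. Yi and Y. Li, ``Relax-and-sparsify approximation algorithms for sparse ridge regression,'' arXiv:2611.19738, 2026.
\bibitem{gondauri} D. Gondauri, ``Structural complexity of one-factor sparse portfolio selection: Exact algorithms, parameterized hardness, and restricted circuit lower bounds,'' arXiv:2609.17626, 2026.
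\bibitem{foster} D. Foster, H. Karloff, and J. Thaler, ``Variable selection is hard,'' in \emph{COLT}, 2015.
\bibitem{lmw} H. Lin, V. Mirrokni, and D. P. Woodruff, ``The condition-number barrier in sparse least squares,'' arXiv:2608.02588, 2026.
\bibitem{pisier} G. Pisier, ``Remarques sur un r\'esultat non publi\'e de B. Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.
\bibitem{skutella} M. Skutella, ``Convex quadratic and semidefinite programming relaxations in scheduling,'' \emph{J. ACM}, vol. 48, 2001.
\bibitem{ordozgoiti} B. Ordozgoiti, A. Mahadevan, A. Matakos, and A. Gionis, ``Provable randomized rounding for minimum-similarity diversification,'' \emph{Data Min. Knowl. Discov.}, vol. 36, 2022.
\bibitem{loonis} V. Loonis and X. Mary, ``Determinantal sampling designs,'' \emph{J. Statist. Plann. Inference}, vol. 199, 2019.
\bibitem{deville} J.-C. Deville and Y. Till\'e, ``Unequal probability sampling without replacement through a splitting method,'' \emph{Biometrika}, vol. 85, 1998.
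\bibitem{hen} I. Hen and F. M. Spedalieri, ``Quantum annealing for constrained optimization,'' \emph{Phys. Rev. Applied}, vol. 5, 2016.
\bibitem{egger} D. J. Egger, J. Mare\v{c}ek, and S. Woerner, ``Warm-starting quantum optimization,'' \emph{Quantum}, vol. 5, 2021.
\bibitem{bucher} D. Bucher \emph{et al.}, ``Constrained quantum optimization via iterative warm-start XY-mixers,'' arXiv:2604.02083, 2026.
\bibitem{yoshioka} T. Yoshioka, K. Sasada, Y. Nakano, and K. Fujii, ``Fermionic quantum approximate optimization algorithm,'' \emph{Phys. Rev. Research}, vol. 5, 2023.
\bibitem{chayes} J. T. Chayes, L. Chayes, and M. B. Ruskai, ``Density functional approach to quantum lattice systems,'' \emph{J. Stat. Phys.}, vol. 38, 1985.
\bibitem{callison} A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon, and N. Chancellor, ``Energetic perspective on rapid quenches in quantum annealing,'' \emph{PRX Quantum}, vol. 2, 2021.
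\bibitem{feige} U. Feige, ``A threshold of $\ln n$ for approximating set cover,'' \emph{J. ACM}, vol. 45, 1998.
\bibitem{paccagnan} D. Paccagnan and M. Gairing, ``In congestion games, taxes achieve optimal approximation,'' in \emph{ACM EC}, 2021.
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, ``Two soluble models of an antiferromagnetic chain,'' \emph{Ann. Phys.}, vol. 16, 1961.
\bibitem{almss} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy, ``Proof verification and the hardness of approximation problems,'' \emph{J. ACM}, vol. 45, 1998.
\bibitem{raz} R. Raz, ``A parallel repetition theorem,'' \emph{SIAM J. Comput.}, vol. 27, 1998.
\end{thebibliography}
\end{document}
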